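\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof, and a correction, of the energy estimates\\ for seminodal solutions to systems with mixed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Clapp and Soares on the existence and the energy of solutions with prescribed signs to
$$-\Delta u_i+u_i=\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\qquad u_i\in H^1(\R^N),$$
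when the components attract within blocks and repel across blocks. An explicit unconstrained functional replaces the Nehari constraint, and one localized Sobolev inequality replaces the splitting analysis of minimizing sequences.

For two or more blocks the original statement needs two corrections. Positivity must be understood in the weak sense, and the smallness condition on the repulsion must be changed for blocks that contain a zero entry. We show that the statement is false if either correction is omitted.
\end{abstract}

\section{Introduction}

We are concerned with the weakly coupled Schr\"odinger system
\begin{equation}\label{sys}
-\Delta u_i+u_i=\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\qquad u_i\in H^1(\R^N),\quad i=1,\dots,\ell,
\end{equation}
for $N\ge4$ and $1<p<\frac N{N-2}$, so that $p<2$. Such systems describe standing waves in condensates of several species, which attract or repel according to the sign of $\beta_{ij}$. Following Clapp and Soares \cite{CS}, we assume:
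\begin{itemize}
\item[$(B_1)$] $(\beta_{ij})$ is symmetric with positive diagonal, and $\{1,\dots,\ell\}$ is divided into blocks $I_h$, $h\in Q:=\{1,\dots,q\}$, with $\beta_{ij}\ge0$ if $i,j$ lie in the same block and $\beta_{ij}<0$ otherwise.
\item[$(B_2)$] The graph on each $I_h$ that joins $i\ne j$ when $\beta_{ij}>0$ is connected.
\end{itemize}
We write $\bar u_h:=(u_i)_{i\in I_h}$, and call $u=(u_1,\dots,u_\ell)$ \emph{fully nontrivial} if no $u_i$ is identically zero.

The study of mixed couplings goes back to Lin and Wei \cite{LW}; see also \cite{CP,ST,WW}. The main theorem of \cite{CS} gives fully nontrivial solutions in which prescribed blocks change sign, and bounds their energy from above when $q\le2$. Angeles, Clapp and Salda\~na \cite{ACS} extended the bound to all $q$, using the compactness theory of \cite{CS}. We know of no other proof. Our purpose is to give a direct one.

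Let $\|\cdot\|$ be the norm of $H^1(\R^N)$ and $\|u\|^2:=\sum_i\|u_i\|^2$. Let $\omega$ be the positive radial solution of $-\Delta\omega+\omega=\omega^{2p-1}$ in $H^1(\R^N)$. Put
$$A:=\|\omega\|^2,\qquad \Lambda(x,y):=\Big(\frac{x^p}{y}\Big)^{\frac1{p-1}},\qquad F_h(s):=\sum_{i,j\in I_h}\beta_{ij}|s_i|^p|s_j|^p,\qquad \mu_h:=\min_{0\ne s\in\R^{I_h}}\Lambda(|s|^2,F_h(s)),$$
$$b:=\min_{h\in Q}\max_{i\in I_h}\beta_{ii},\qquad \Sigma_h:=\sum_{i,j\in I_h}\beta_{ij},\qquad \kappa_h:=\sum_{i\in I_h,\ j\notin I_h}|\beta_{ij}|.$$
If $|I_h|\ge2$, let $\beta_h$ be the least positive off-diagonal entry of the block. Define $\mu_h'$ like $\mu_h$, but using only vectors $s$ with a zero coordinate. We shall see that $(B_2)$ implies $\mu_h'>\mu_h$.

\begin{theorem}\label{main}
There is a constant $C_q$, depending only on $N,p,q$, with the following property. Assume $(B_1)$ and $(B_2)$. If $q\ge2$, assume also that $N\ne5$ and that
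\begin{itemize}
\item[$(B_3^*)$] every block with $|I_h|\ge2$ either has no zero entry and satisfies
\begin{equation}\label{old}
\beta_h\,(b/\Sigma_h)^{\frac p{p-1}}>C_q\,\kappa_h,
\end{equation}
or satisfies
\begin{equation}\label{new}
(\mu_h'-\mu_h)\,b^{\frac p{p-1}}>C_q\,\kappa_h.
\end{equation}
\end{itemize}
Then, for every partition $Q=Q^+\cup Q^-$, the system \eqref{sys} has a fully nontrivial solution $w$ such that:
\begin{itemize}
\item[$(a)$] The components of $\bar w_h$ are nonnegative if $h\in Q^+$. They are nonradial and change sign if $h\in Q^-$.
\item[$(b)$] If $q\ge2$, then $\|w\|^2>\big(\sum_{h\in Q^+}\mu_h+2\sum_{h\in Q^-}\mu_h\big)A$.
\item[$(c)$] If $Q=Q^+=\{1\}$, then $\|w\|^2=\mu_1A$ and all components are strictly positive. If $Q=Q^-=\{1\}$, then $\|w\|^2<10\mu_1A$.
\item[$(d)$] If $q\ge2$, then, with $m_h:=6$ for $h\in Q^+$ and $m_h:=12$ for $h\in Q^-$,
$$\|w\|^2<\sum_{h\in Q}m_h\mu_hA\qquad\text{and}\qquad\|w\|^2<\Big(\mu_k+\sum_{h\ne k}m_h\mu_h\Big)A\quad\text{for every }k\in Q^+.$$
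\end{itemize}
\end{theorem}

These are all the estimates of \cite[Theorem 1.1]{CS} and \cite[Theorem 1.2]{ACS}. For $q=1$ the statement is that of \cite{CS}. For $q\ge2$ it departs from the printed one in two places, and in both the printed one is false.

First, the components in $Q^+$ are called positive in \cite{CS}, where they are obtained by taking absolute values. They cannot be required to be strictly positive. This follows from the work of Tavares, Verzini and Yu \cite{TVY} on dead cores; see Remark \ref{dead}.

Second, hypothesis $(B_3)$ of \cite{CS} asks only for \eqref{old}, whether or not the block has zero entries. However, the proof of \cite[Lemma 3.2]{CS} selects the largest neighbor of a vanishing component and then treats it as the largest component of the block. This is justified when the block has no zero entry, and there we keep \eqref{old} unchanged. In general no argument can close the gap.

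\begin{theorem}\label{counter}
Let $N=4$, $\sqrt3<p<2$ and $Q=Q^+=\{1,2\}$. Whatever value is given to $C_2$, even one depending on $\ell$, there is a matrix satisfying $(B_1)$, $(B_2)$, and \eqref{old} for both blocks, for which no fully nontrivial nonnegative solution of \eqref{sys} satisfies $(d)$.
\end{theorem}

The proof of Theorem \ref{main} rests on two observations. The first is that the least energy on the Nehari set is the infimum of an explicit sum of quotients over an \emph{open} set (Lemma \ref{free}). Competitors therefore never have to be projected onto a constraint. The second is a form of Lions' lemma with the best constant, which shows that a block converging weakly to zero costs at least $m_h\mu_hA$ (Lemma \ref{escape}). We never need to know where that block goes. This removes the splitting theorem \cite[Theorem 2.7]{CS} with its analysis of isotropy groups, and the separate existence theory for one equation. Nor do we use Ekeland's principle, the implicit function theorem, unique continuation or regularity theory for the system.

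Several ingredients are borrowed. The symmetries, the test functions and the reduction of a block to $\mu_h$ come from \cite{CS}, which builds on \cite{BW,CSr}. The induction on blocks is that of \cite{ACS}. Maximizing over multiples of the blocks is the method of \cite{CSz,CP}, and the perturbation of a zero component is taken from \cite{CP}; see also \cite{OT}. Lemma \ref{escape} combines the argument of Lions \cite{L} with IMS localization \cite{CFKS}, and is a subcritical relative of the inequalities in \cite{HV}. The decay estimate follows Agmon \cite{Ag}.

Section \ref{sec2} treats minimizing sequences, and Section \ref{sec3} shows that minimizers are fully nontrivial. The proof of Theorem \ref{main} ends in Section \ref{sec4}. Section \ref{sec5}, on which that proof does not depend, contains the counterexamples.

\section{The weak limit of minimizing sequences}\label{sec2}

The hypotheses of Theorem \ref{main} are in force in Sections \ref{sec2}--\ref{sec4}. Write $|\cdot|_{2p}$ for the norm of $L^{2p}(\R^N)$, and $\Lambda(v):=\Lambda(\|v\|^2,|v|_{2p}^{2p})$ for $v\ne0$. We use two classical facts \cite{BL,GNN,K}. The first is the Sobolev inequality
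\begin{equation}\label{sob}
\Lambda(v)\ge A,\qquad\text{that is,}\qquad S|v|_{2p}^2\le\|v\|^2\quad\text{with }S:=A^{1-1/p},
\end{equation}
with equality exactly for the multiples of translates of $\omega$. The second is
\begin{equation}\label{omega}
C^{-1}\le(1+|x|)^{\frac{N-1}2}e^{|x|}\,\omega(x)\le C.
\end{equation}
Note also that
\begin{equation}\label{grad}
\Lambda(t,t)=t\qquad\text{and}\qquad\nabla\Lambda(t,t)=\tfrac1{p-1}(p,-1)\qquad\text{for all }t>0.
\end{equation}

Let $m:=5$ if $q=1$ and $m:=6$ if $q\ge2$. Put $m_h:=m$ for $h\in Q^+$ and $m_h:=2m$ for $h\in Q^-$. Write the points of $\R^N$ as $(z_1,z_2,y)\in\mathbb C^2\times\R^{N-4}$. Let $\Gamma$ be the group generated by multiplication of $(z_1,z_2)$ by $e^{2\pi\mathrm i/m}$ and by $SO(N-4)$ acting on $y$. Its fixed space $Y$ is the $y$-axis if $N=5$, and $\{0\}$ otherwise. Let $\tau(z_1,z_2,y):=(z_2,z_1,y)$ and
$$H_h:=\{v\in H^1(\R^N):v\text{ is $\Gamma$-invariant and }v\circ\tau=\pm v\}\qquad\text{for }h\in Q^\pm.$$
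If $h\in Q^-$, every nonzero $v\in H_h$ is nonradial and changes sign. Its positive and negative parts are congruent, so the equality case of \eqref{sob} gives
\begin{equation}\label{two}
\Lambda(v)=2\Lambda(v^+)>2A.
\end{equation}

For $P\subset Q$, let $\cH_P$ consist of those $u$ for which $\bar u_h$ has components in $H_h$ if $h\in P$, and $\bar u_h=0$ if $h\notin P$. Define
$$E_h(u):=\|\bar u_h\|^2,\qquad G_{hk}(u):=\sum_{i\in I_h,\,j\in I_k}\beta_{ij}\int|u_i|^p|u_j|^p,\qquad D_h:=\sum_kG_{hk},\qquad J:=\sum_h\Big(\frac{E_h}2-\frac{D_h}{2p}\Big).$$
These functionals are $C^1$. By symmetric criticality \cite{P}, the critical points of $J$ on $\cH_P$ solve \eqref{sys}. Set
$$\cN_P:=\{u\in\cH_P:E_h(u)=D_h(u)>0\text{ for all }h\in P\},\qquad c_P:=\inf_{u\in\cN_P}\|u\|^2,$$
so that $c_\emptyset=0$. A solution in $\cH_Q$ whose nonzero blocks are those of $P$ belongs to $\cN_P$.

Since $G_{hk}=G_{kh}\le0$ for $h\ne k$, all real numbers $a_h$ satisfy
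\begin{equation}\label{square}
\sum_{h,k}G_{hk}a_ha_k=\sum_hD_ha_h^2-\frac12\sum_{h,k}G_{hk}(a_h-a_k)^2\ge\sum_hD_ha_h^2.
\end{equation}
This inequality lets us drop the constraint.

\begin{lemma}\label{free}
Let $u\in\cH_P$, and let $d_h>0$ satisfy $\sum_{h,k\in P}G_{hk}(u)a_ha_k\ge\sum_{h\in P}d_ha_h^2$ for all $a\in[0,\infty)^P$. Then $c_P\le\sum_{h\in P}\Lambda(E_h(u),d_h)$. In particular,
\begin{equation}\label{Phi}
c_P\le\Phi_P(u):=\sum_{h\in P}\Lambda(E_h(u),D_h(u))\qquad\text{if }D_h(u)>0\text{ for all }h\in P.
\end{equation}
Moreover, $\Phi_P(u)=\|u\|^2$ on $\cN_P$.
\end{lemma}

\begin{proof}
The blocks in $P$ are nonzero, because $G_{hh}(u)\ge d_h$. For $t\in[0,\infty)^P$ let $tu$ have the blocks $t_h\bar u_h$. Then
$$J(tu)\le\sum_{h\in P}\Big(\frac{t_h^2}2E_h(u)-\frac{t_h^{2p}}{2p}d_h\Big)\le\frac{p-1}{2p}\sum_{h\in P}\Lambda(E_h(u),d_h).$$
The middle term tends to $-\infty$ as $|t|\to\infty$, so $J(tu)$ has a maximum point $t$. No $t_h$ is zero, since raising it from $0$ to a small $\eps$ would add at least $\frac{\eps^2}2E_h(u)-\frac{\eps^{2p}}{2p}G_{hh}(u)>0$. Hence $tu\in\cN_P$, and $J(tu)=\frac{p-1}{2p}\|tu\|^2\ge\frac{p-1}{2p}c_P$. The other assertions follow from \eqref{square} and \eqref{grad}.
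\end{proof}

Fix a minimizer $\bar s_h$ for $\mu_h$ with nonnegative coordinates, scaled so that $|\bar s_h|^2=F_h(\bar s_h)=\mu_h$. For $v\in H_h$, the block $\bar s_hv$ has
\begin{equation}\label{sync}
E_h=\mu_h\|v\|^2\qquad\text{and}\qquad G_{hh}=\mu_h|v|_{2p}^{2p}.
\end{equation}
Choose nonzero $v_h\in H_h$ with disjoint supports: take radial functions on disjoint annuli, multiplied by $|z_1|^2-|z_2|^2$ if $h\in Q^-$. Let $M=M(N,p,q)\ge A$ be an upper bound for $\sum_h\Lambda(v_h)$. Coordinate vectors show that $\mu_h\le b^{-1/(p-1)}$, so \eqref{Phi} and \eqref{sync} give
\begin{equation}\label{rough}
c_P\le Mb^{-\frac1{p-1}}.
\end{equation}

\begin{lemma}\label{block}
Let $u\in\cN_P$, $h\in P$ and $s:=(|u_i|_{2p})_{i\in I_h}$. Then $E_h(u)\le F_h(s)$ and
\begin{equation}\label{lower}
E_h(u)\ge\mu_h\Big(\frac{E_h(u)}{|s|^2}\Big)^{\frac p{p-1}}\ge\mu_h\min_{i\in I_h,\ u_i\ne0}\Lambda(u_i)\ge\mu_hA.
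\end{equation}
The first inequality in \eqref{lower} is strict if $G_{hk}(u)\neq0$ for some $k\ne h$. If a component of $\bar u_h$ vanishes, $\mu_h$ may be replaced by $\mu_h'$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $E_h=D_h\le G_{hh}\le F_h(s)$. Hence
$$E_h\ge\Lambda(E_h,F_h(s))=(E_h/|s|^2)^{\frac p{p-1}}\Lambda(|s|^2,F_h(s)),$$
and all the assertions follow.
\end{proof}

\begin{lemma}\label{limit}
If $u_n\in\cN_P$, $\|u_n\|^2\to c_P$ and $u_n\rightharpoonup w$, then $w$ solves \eqref{sys}. In particular, minimizers are solutions.
\end{lemma}

\begin{proof}
By \eqref{lower} we may assume that $E_h(u_n)=D_h(u_n)\to e_h>0$ for $h\in P$. Let $\varphi\in\cH_P$ have compact support. By weak convergence and Rellich's theorem,
$$X(u_n+t\varphi)-X(u_n)\to X(w+t\varphi)-X(w)\qquad\text{for }X=E_h,\ D_h.$$
So, for small $|t|$, \eqref{Phi} applied to $u_n+t\varphi$ gives in the limit
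$$c_P\le\sum_{h\in P}\Lambda\big(e_h+E_h(w+t\varphi)-E_h(w),\ e_h+D_h(w+t\varphi)-D_h(w)\big).$$
Equality holds at $t=0$, so the derivative of the right-hand side vanishes there. By \eqref{grad} that derivative is $\frac{2p}{p-1}J'(w)\varphi$. Such $\varphi$ are dense in $\cH_P$.
\end{proof}

\begin{lemma}\label{escape}
Let $(v_n)$ be bounded in $H_h$, with $v_n(\cdot+y_n)\rightharpoonup0$ for every sequence $(y_n)$ in $Y$. Then
$$\|v_n\|^2\ge(m_hA)^{1-1/p}|v_n|_{2p}^2-o(1).$$
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $r$ and $\chi\in C_c^\infty(B_r(0))$ with $\int\chi^2=1$ and $\int|\nabla\chi|^2\le\eps$. Put $\chi_x:=\chi(\cdot-x)$. For $v\in H^1(\R^N)$, H\"older's inequality and \eqref{sob} give
$$S\int\chi_x^2|v|^{2p}\le\|\chi_xv\|^2\Big(\int_{B_r(x)}|v|^{2p}\Big)^{1-1/p}.$$
As $\int\chi\nabla\chi=0$, we have $\int\|\chi_xv\|^2\,dx\le(1+\eps)\|v\|^2$. Integration in $x$ therefore yields
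\begin{equation}\label{lions}
S\int|v|^{2p}\le(1+\eps)\|v\|^2\sup_x\Big(\int_{B_r(x)}|v|^{2p}\Big)^{1-1/p}.
\end{equation}

The orbit $\Gamma x$ contains the vertices of a regular $m$-gon of radius $\dist(x,Y)$. To see this when $N\ge6$, rotate $(z_1,z_2)$ and $y$ simultaneously by $2\pi/m$. So, if $\dist(x,Y)\ge2r$, the ball $B_r(x)$ has $m$ disjoint images under $\Gamma$, and carries at most $1/m$ of $\int|v_n|^{2p}$. On the remaining balls the integral tends to zero uniformly, by the hypothesis and Rellich's theorem.

We may assume that $|v_n|_{2p}$ stays away from zero. Then \eqref{lions} gives $Sm^{1-1/p}|v_n|_{2p}^2\le(1+\eps)\|v_n\|^2$ for large $n$. Thus $\liminf\Lambda(v_n)\ge mA$. If $h\in Q^-$, the same argument applies to $v_n^+$, and \eqref{two} doubles the bound.
\end{proof}

\section{Fully nontrivial solutions}\label{sec3}

We first check that $\mu_h'>\mu_h$. If $s\ne0$ has a zero coordinate, $(B_2)$ provides $i,j\in I_h$ with $s_i=0\ne s_j$ and $\beta_{ij}>0$. Changing $s_i$ to $\eps$ adds $\eps^2$ to $|s|^2$ and at least $2\beta_{ij}|s_j|^p\eps^p$ to $F_h(s)$. As $p<2$, the vector $s$ is not a minimizer for $\mu_h$. Hence $\mu_h'>\mu_h$, and all coordinates of $\bar s_h$ are positive. In particular, $(B_3^*)$ holds automatically when $q=1$, since then $\kappa_1=0$.

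\begin{proposition}\label{full}
Let $C_q:=\frac1{p-1}(M/A)^p$. Then every minimizer $w$ for $c_Q$ is fully nontrivial.
\end{proposition}

\begin{proof}
Suppose that $w_i=0$ with $i\in I_h$. Then $|I_h|\ge2$. We contradict each alternative in $(B_3^*)$.

\emph{The block has no zero entry and satisfies \eqref{old}.} Put $s_l:=|w_l|_{2p}$, and let $s_j$ be the largest of these numbers with index in $I_h$. Replace $w_i$ by $\eps w_j$. By \eqref{grad} and $p<2$, this changes $\Phi_Q$ by $-\frac2{p-1}T\eps^p+o(\eps^p)$, where
$$T:=\sum_{l=1}^\ell\beta_{il}\int|w_j|^p|w_l|^p\ge s_j^p\big(\beta_hs_j^p-\kappa_h\max_ls_l^p\big).$$
So $T\le0$, by \eqref{Phi}. Now $Ss_j^2\le E_h(w)\le\Sigma_hs_j^{2p}$ by Lemma \ref{block}, and $Ss_l^2\le Mb^{-1/(p-1)}$ for all $l$ by \eqref{rough}. Therefore
$$\beta_h(b/\Sigma_h)^{\frac p{2(p-1)}}\le(M/A)^{p/2}\kappa_h.$$
Since $b\le\Sigma_h$, this contradicts \eqref{old}.

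\emph{The block satisfies \eqref{new}.} By Lemma \ref{block}, there is $v\in H_h$ with $E_h(w)\ge\mu_h'\Lambda(v)$. Scale it so that $\|v\|^2=|v|_{2p}^{2p}=\Lambda(v)$. Let $u$ be obtained from $w$ by replacing $\bar w_h$ with $\bar s_hv$. Then $G_{hh}(u)=E_h(u)$ and
\begin{equation}\label{gain}
\|u\|^2\le c_Q-(\mu_h'-\mu_h)A.
\end{equation}
From now on $E_k$ and $G_{kl}$ are evaluated at $u$. By H\"older's inequality, \eqref{sob} and $E_k\le c_Q$,
$$\sum_{k\ne h}\frac{|G_{hk}|}{\sqrt{E_hE_k}}\le\theta:=\kappa_h(c_Q/A)^{p-1},\qquad\text{so}\qquad2\sum_{k\ne h}|G_{hk}|a_ha_k\le\theta\sum_kE_ka_k^2.$$
Also, \eqref{square} for $w$ with $a_h=0$ gives $\sum_{k,l\ne h}G_{kl}a_ka_l\ge\sum_{k\ne h}E_ka_k^2$. If $\theta<1$, Lemma \ref{free} thus applies with $d_k=(1-\theta)E_k$, and yields
$$\|u\|^2\ge(1-\theta)^{\frac1{p-1}}c_Q\ge\Big(1-\frac\theta{p-1}\Big)c_Q.$$
The resulting bound on $\|u\|^2$ is trivial if $\theta\ge1$. With \eqref{gain} it gives $\mu_h'-\mu_h\le\frac1{p-1}(c_Q/A)^p\kappa_h$. By \eqref{rough}, this contradicts \eqref{new}.
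\end{proof}

\section{Existence and energy bounds}\label{sec4}

Fix $h\in Q$. Let $\zeta:=(1,1,0)/\sqrt2$ if $h\in Q^+$, and $\zeta:=(1,0,0)$ if $h\in Q^-$. The orbit of $\zeta$ under $\Gamma$ and $\tau$ consists of $m_h$ unit vectors $\zeta_j$. Put $\epsilon_j:=1$ if $\zeta_j\in\Gamma\zeta$, and $\epsilon_j:=-1$ otherwise. The least distance between points of equal sign is $d:=2\sin(\pi/m)$. Points of opposite sign are at distance $\sqrt2>d$. Define
$$\omega_j:=\omega(\cdot-R\zeta_j),\qquad\sigma_R:=\sum_j\epsilon_j\omega_j\in H_h.$$

\begin{lemma}\label{test}
There is $c>0$ such that $\Lambda(\sigma_R)\le m_hA-cR^{-\frac{N-1}2}e^{-dR}$ for large $R$.
\end{lemma}

\begin{proof}
The equation for $\omega$ gives $\|\sigma_R\|^2=m_hA+\eta$, where $\eta:=\sum_{i\ne j}\epsilon_i\epsilon_j\int\omega_i^{2p-1}\omega_j$. By \eqref{omega}, $\omega_i\omega_j\le Ce^{-R|\zeta_i-\zeta_j|}$. Hence $\eta\to0$, and its negative terms are $O(e^{-\sqrt2R})$. Integrating a term with $|\zeta_i-\zeta_j|=d$ over $B_1(R\zeta_i)$, we get $\eta\ge cR^{-(N-1)/2}e^{-dR}$.

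By convexity,
$$|\sigma_R|^{2p}\ge\omega_i^{2p}+2p\,\omega_i^{2p-1}\sum_{j\ne i}\epsilon_i\epsilon_j\omega_j.$$
We integrate this over $B_{dR/2}(R\zeta_i)$. Outside that ball the right-hand side is at most $Ce^{-dR}\omega_i^{2p-2}$ in absolute value, so its integral there is $o(\eta)$. As the balls are disjoint, $\int|\sigma_R|^{2p}\ge m_hA+2p\eta-o(\eta)$. Now \eqref{grad} gives $\Lambda(\sigma_R)\le m_hA-\frac p{p-1}\eta+o(\eta)$.
\end{proof}

\begin{lemma}\label{decay}
If $w$ solves \eqref{sys} and $0<\alpha<1$, then $\int|w_i|^p|\sigma_R|^p=O(e^{-p\alpha R})$ for every $i$.
\end{lemma}

\begin{proof}
Let $\psi(x):=\min\{(|x|-r)^+,1\}\,e^{\alpha\min\{|x|,t\}}$. Test the $i$-th equation with $\psi^2w_i$ and add. Using $2|w_i|^p|w_j|^p\le|w_i|^{2p}+|w_j|^{2p}$, H\"older's inequality and \eqref{sob}, we get
\begin{align*}
\|\psi w\|^2&\le\sum_i\int|\nabla\psi|^2w_i^2+C\sum_i\int\psi^2|w_i|^{2p}\\
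&\le C_r+\Big[\alpha^2+C\max_i\Big(\int_{|x|>r}|w_i|^{2p}\Big)^{1-1/p}\Big]\|\psi w\|^2,
\end{align*}
with $C_r$ independent of $t$. Fix $r$ so that the bracket is less than $1$, and let $t\to\infty$. This shows that $e^{\alpha|x|}w_i\in L^2(\R^N)$. Since $\omega_j\le Ce^{-\alpha R}e^{\alpha|x|}e^{-(1-\alpha)|x-R\zeta_j|}$, H\"older's inequality with exponents $\frac2p$ and $\frac2{2-p}$ finishes the proof.
\end{proof}

\begin{proposition}\label{exist}
For every $P\subset Q$, the infimum $c_P$ is attained, and
\begin{equation}\label{strict}
c_P<c_{P\smallsetminus\{h\}}+m_h\mu_hA\qquad\text{for all }h\in P.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|P|$, the case $P=\emptyset$ being trivial. Given $h\in P$, take a minimizer for $c_{P\smallsetminus\{h\}}$, which is a solution by Lemma \ref{limit}. Let $u$ be obtained from it by inserting $\bar s_h\sigma_R$ as the $h$-th block. If $P=\{h\}$, then $\Phi_P(u)=\mu_h\Lambda(\sigma_R)$ by \eqref{sync}. Otherwise $m=6$ and $d=1$, and we fix $\alpha\in(1/p,1)$. Both $\|\sigma_R\|^2$ and $|\sigma_R|_{2p}^{2p}$ tend to $m_hA$, so Lemma \ref{decay} gives
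$$\Phi_P(u)=c_{P\smallsetminus\{h\}}+\mu_h\Lambda(\sigma_R)+O(e^{-p\alpha R}).$$
In both cases \eqref{strict} follows from \eqref{Phi} and Lemma \ref{test}, on taking $R$ large.

Now let $(u_n)$ be a minimizing sequence in $\cN_P$, with $u_n\rightharpoonup w$. If $N=5$, and so $q=1$, we first translate a subsequence along $Y$ to make $w\ne0$, whenever this is possible. Let $P':=\{h:\bar w_h\ne0\}$. By Lemma \ref{limit}, $w\in\cN_{P'}$.

For $h\in P\smallsetminus P'$, Lemma \ref{escape} applies to each component of the $h$-th block of $u_n$. The corresponding vectors $s$ of Lemma \ref{block} stay away from zero, as $F_h(s)\ge\mu_hA$. So the first inequality in \eqref{lower} gives $\liminf E_h(u_n)\ge m_h\mu_hA$. Therefore
$$c_P\ge\|w\|^2+\sum_{h\in P\smallsetminus P'}m_h\mu_hA\ge c_{P'}+\sum_{h\in P\smallsetminus P'}m_h\mu_hA.$$
By repeated use of \eqref{strict}, this is possible only if $P'=P$. Then $w$ is a minimizer.
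\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w$ be a minimizer for $c_Q$. Replacing the components of the blocks in $Q^+$ by their absolute values, we still have a minimizer. It solves \eqref{sys} by Lemma \ref{limit}, it is fully nontrivial by Proposition \ref{full}, and it satisfies $(a)$.

If $k\in Q^+$, then \eqref{sync} and \eqref{lower} show that $c_{\{k\}}=\mu_kA$, attained at $\bar s_k\omega$. We take $w=\bar s_1\omega$ when $Q=Q^+=\{1\}$. Now $(c)$ and $(d)$ follow by iterating \eqref{strict} down to $\emptyset$ or to $\{k\}$.

Finally, \eqref{lower} and \eqref{two} give $E_h(w)\ge\mu_hA$ for $h\in Q^+$ and $E_h(w)>2\mu_hA$ for $h\in Q^-$. If $(b)$ failed, we would have $Q^-=\emptyset$ and equality throughout \eqref{lower} for every $h$. Every $w_i$ would then be extremal in \eqref{sob}, and hence nowhere zero. But then $G_{12}(w)\ne0$, which makes \eqref{lower} strict.
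\end{proof}

\section{The two counterexamples}\label{sec5}

We use the standard fact that nonnegative functions which are bounded in $H^1(\R^N)$ and satisfy $-\Delta v+v\le Cv^{2p-1}$ are uniformly bounded; see \cite[Lemma 2.1]{TVY}.

\begin{remark}\label{dead}
Let $\ell=q=2$, $Q^+=Q$, $\beta_{11}=\beta_{22}=1$ and $\beta_{12}=-\beta$. No smallness condition is imposed in this case. By \cite[Theorem 1.1]{TVY}, along any uniformly bounded sequence of solutions with $w_1(0)\ge1$ and $\beta\to\infty$, the component $w_2$ eventually vanishes on a ball. Fully nontrivial nonnegative solutions satisfying $(d)$ are uniformly bounded. They have $\max w_1\ge1$, because $\|w_1\|^2\le\int w_1^{2p}$, and we may translate the maximum to the origin. So, for large $\beta$, none of them is strictly positive.
\end{remark}

For Theorem \ref{counter} we make the first block a long, weakly coupled path. Its last component can survive only if the second block is very far away. We exclude this by a balance of forces, of the kind that governs multi-bump constructions such as \cite{LW2}.

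\begin{proof}[Proof of Theorem \ref{counter}]
Call the components of the first block $u_1,\dots,u_n$, with $n\ge6$, and those of the second $v_1,v_2$. Choose the matrix as follows.
\begin{itemize}
\item In the first block, $\beta_{11}=1$, the other entries with $|i-j|\le1$ equal $\delta$, and the rest vanish.
\item In the second block, the diagonal entries are $\delta$ and the off-diagonal ones are $20$.
\item The coupling of $u_i$ with $v_j$ is $-\gamma_{ij}$, where $\gamma_{11}=\gamma_{n2}=\delta^5$ and $\gamma_{ij}=\delta^n$ otherwise.
\end{itemize}
Then $(B_1)$ and $(B_2)$ hold. For $\delta\le n^{-3}$ we have $\kappa_h\le4\delta^5$, while the left-hand side of \eqref{old} is at least $\delta(\delta/42)^3$. Fix $\delta=\delta_n\le n^{-3}$ so small that \eqref{old} holds for both blocks.

Since $\mu_1\le1$ and $\mu_2\le2\cdot20^{-1/(p-1)}\le\frac1{10}$, the bound $(d)$ implies $\|w\|^2<\frac85A$. Suppose that a fully nontrivial nonnegative solution with this bound exists for every $n$. We let $n\to\infty$, pass to subsequences freely, and omit $n$ from the notation. The constants $c,C>0$ do not depend on $n$.

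Let $L:=-\Delta+1$ and let $K$ be its fundamental solution in $\R^4$. It is positive and radially decreasing. Both $K$ and $|\nabla K|$ are integrable, and comparable to $\omega$ on $\{|x|\ge1\}$. By \eqref{omega}, $\omega(x-y)\le C(1+|y|)^{3/2}e^{|y|}\omega(x)$, and so
\begin{equation}\label{kernel}
K*\omega^p\le C\omega,\qquad K*1_{B_1(a)}\ge c\,\omega(\cdot-a)\ge c\,e^{-2|a|}\omega.
\end{equation}
Write $Lv_j=f_j-g_j$, where $f_j:=\frac1{2p}\partial_jF_2(v_1,v_2)\ge0$ and $g_j:=\sum_i\gamma_{ij}u_i^pv_j^{p-1}\ge0$.

\medskip
\textsc{Step 1.} \emph{Pointwise bounds.}

The sums $U:=\sum u_i$ and $V:=v_1+v_2$ satisfy $LU\le4U^{2p-1}$ and $LV\le42V^{2p-1}$, so their suprema are at least $c$. Testing the equations gives $\|u_i\|^2\le C\delta$ for $i\ge2$, whence $\|U-u_1\|\to0$. Thus $U$, $V$ and all components are bounded in $H^1$ and in $L^\infty$, and then in $C^1$ by their equations. In particular $U-u_1\to0$ uniformly.

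A nonzero local limit of translates of $u_1$ is a positive solution of $Lu=u^{2p-1}$, with $\|u\|^2\ge A$. As $\|w\|^2<\frac85A$, two mutually diverging sequences of translations cannot both give such a limit.

A nonzero local limit of translates of $(v_1,v_2)$ solves $Lv_1=20v_2^pv_1^{p-1}$, $Lv_2=20v_1^pv_2^{p-1}$. Neither component can vanish identically, so both are strictly positive. By \eqref{sob}, its norm is at least $c$. Hence only boundedly many mutually diverging sequences give such limits, and we choose a maximal family of them.

After a translation, we obtain finite nonempty sets $X=X_n$ of fixed cardinality such that
\begin{equation}\label{bumps}
u_1\ge c\ \text{ on }B_1(0),\qquad f_1,f_2\ge c\ \text{ on }B_1(a)\ \text{ for }a\in X.
\end{equation}
Moreover, $U(x)\to0$ as $|x|\to\infty$ and $V(x)\to0$ as $\dist(x,X)\to\infty$, uniformly in $n$. Fix $\alpha\in(\frac1{2p-1},1)$. The maximum principle gives $V\le C\sum_ae^{-\alpha|\cdot-a|}$. Hence $LV\le C\sum_a\omega^{2p-1}(\cdot-a)=CL\sum_a\omega(\cdot-a)$. The same reasoning applies to $U$, and so
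\begin{equation}\label{point}
U\le C\omega,\qquad V\le C\sum_{a\in X}\omega(\cdot-a).
\end{equation}

\textsc{Step 2.} \emph{The distance $R:=\dist(0,X)$ tends to infinity, and $\delta=e^{-o(R)}$.}

Let $t_i:=\max_{l\ge i}\sup(u_l/\omega)\le C$. For $l\ge i\ge2$ we have $Lu_l\le3\delta t_{i-1}^{2p-1}L\omega$, so $t_i\le C\delta t_{i-1}$. As $p>1$, it follows that $u_{n-1}^p,u_n^p\le\delta^n\omega^p$ for large $n$. Hence $g_2\le C\delta^n\omega^p$, and \eqref{kernel} and \eqref{bumps} give
$$v_2=K*f_2-K*g_2\ge(ce^{-2R}-C\delta^n)\,\omega\qquad\text{in }\R^4.$$
On the other hand, $Lu_n\le(2\delta^{n+1}\omega^p-\delta^5v_2^p)u_n^{p-1}$. Since $u_n\not\equiv0$, the factor in parentheses is positive somewhere. At such a point the two inequalities give $e^{-2R}\le C\delta^{(n-4)/2}$, which proves the claim.

\medskip
\textsc{Step 3.} \emph{The balance of forces.}

We may assume that each point of $X/R$ converges or tends to infinity. Let $\Xi$ be the set of finite limits and $\rho:=\dist(\cdot,\Xi)$. Then $\min_\Xi|\xi|=1$, so $|y|+\rho(y)\ge1$ for all $y$. By \eqref{point}, locally uniformly in $y$,
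\begin{equation}\label{rates}
f_j(Ry)\le e^{-(2p-1)\rho(y)R+o(R)},\qquad g_j(Ry)\le e^{-(|y|+p-1)R+o(R)}.
\end{equation}
Let $\lambda$ be the least of $p$ and the distances between distinct points of $\Xi$. For $\xi\in\Xi$, let $T_\xi$ consist of the following unit vectors:
\begin{itemize}
\item $(\eta-\xi)/\lambda$, for each $\eta\in\Xi$ with $|\eta-\xi|=\lambda$;
\item $\xi$ itself, if $|\xi|=1$ and $\lambda=p$.
\end{itemize}
We claim that \emph{the convex hull of $T_\xi$ contains $0$ whenever $T_\xi\ne\emptyset$}.

Call a quantity \emph{negligible} if it is $O(e^{-\lambda'R})$ for some $\lambda'>\lambda$. Let $B:=B_{\lambda R/2}(R\xi)$. We have $\sum_jf_j\nabla v_j=\frac1{2p}\nabla[F_2(v_1,v_2)]$, and $F_2(v_1,v_2)\le e^{-p\lambda R+o(R)}$ on $\partial B$. So $\sum_j\int_Bf_j\nabla v_j$ is negligible. Insert $\nabla v_j=\nabla K*(f_j-g_j)$. The integral of $f_j(x)f_j(y)\nabla K(x-y)$ over $B\times B$ vanishes by antisymmetry. Hence
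\begin{equation}\label{force}
\sum_j\int_B\int_{\R^4\smallsetminus B}f_j(x)f_j(y)|\nabla K(x-y)|\frac{y-x}{|y-x|}\,dy\,dx+\sum_j\int_B\int_{\R^4}f_j(x)g_j(y)|\nabla K(x-y)|\frac{x-y}{|x-y|}\,dy\,dx
\end{equation}
is negligible. Both terms integrate a unit vector against a positive measure.

To locate the mass of these measures, replace $(x,y)$ by $(Rx,Ry)$, so that $\rho(x)=|x-\xi|$. Large $|y|$ contribute negligibly, because $f_j$ and $g_j$ are bounded. The singularity of $\nabla K$ is integrable. So, by \eqref{rates}, a bounded region has mass at most $e^{-R\inf\Theta+o(R)}$, where the infimum is over that region and $\Theta$ is as follows.

\emph{First term.} Here $\Theta=(2p-1)(|x-\xi|+\rho(y))+|x-y|$. Let $\eta$ be a point of $\Xi$ nearest to $y$. If $\eta=\xi$, then $\Theta\ge2p|y-\xi|\ge p\lambda$. Otherwise
$$\Theta\ge|\xi-\eta|+(2p-2)(|x-\xi|+|y-\eta|).$$
So the mass is negligible outside any neighborhood of the pairs $(\xi,\eta)$ with $|\eta-\xi|=\lambda$. By \eqref{bumps}, each such pair contributes at least $e^{-\lambda R-o(R)}$.

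\emph{Second term.} Here
$$\Theta=(2p-1)|x-\xi|+|x-y|+|y|+p-1\ge(2p-2)|x-\xi|+|\xi-y|+|y|+p-1.$$
So the whole mass is negligible unless $|\xi|=1$ and $\lambda=p$. Assume this. Then the mass is negligible outside any neighborhood of $\{\xi\}\times[0,\xi]$.

It is also negligible for $y$ close to $\xi$. Indeed, in the original variables, testing the equation of $u_i$ with a cut-off and using \eqref{point} gives $\int_{B_1(z)}\gamma_{ij}v_j^pu_i^{p-1}\le Ce^{-|z|}$. By H\"older's inequality,
$$\int_{B_1(z)}g_j\le\sum_i\Big(\int_{B_1(z)}\gamma_{ij}v_j^pu_i^{p-1}\Big)^{1-\frac1p}\Big(\int_{B_1(z)}\gamma_{ij}u_i^{2p-1}\Big)^{\frac1p}\le Ce^{-(3-\frac2p)|z|}.$$
This suffices, since $3-\frac2p>p$ and $|\nabla K|*f_j\le C$. Thus, apart from negligible mass, $\frac{x-y}{|x-y|}$ is as close to $\xi$ as we wish.

For a lower bound, consider the ball $B_1(R\xi/2)$ in the original variables. There $K*f_1\ge e^{-R/2-o(R)}$ by \eqref{bumps}, while $K*g_1\le e^{-(p-1/2)R+o(R)}$ by \eqref{rates}. So $v_1\ge e^{-R/2-o(R)}$ on that ball. The same holds for $u_1$, because the repulsive term of its equation is at most $e^{-(\rho(y)+p-1)R+o(R)}$ at $Ry$, and $\rho(\xi/2)=\frac12$. By Step 2, $g_1\ge\delta^5u_1^pv_1^{p-1}\ge e^{-(p-1/2)R-o(R)}$ on the ball. With \eqref{bumps}, the second term therefore has mass at least $e^{-pR-o(R)}$.

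We have shown that, if $T_\xi\ne\emptyset$, the total mass in \eqref{force} is at least $e^{-\lambda R-o(R)}$, and that directions away from $T_\xi$ carry negligible mass. Dividing \eqref{force} by the total mass and letting $n\to\infty$ proves the claim.

\medskip
\textsc{Step 4.} \emph{The contradiction.}

By the definition of $\lambda$, some $T_\xi$ is nonempty. Choose such a $\xi$ of largest norm. Every $\eta\in\Xi$ with $|\eta-\xi|=\lambda$ has $T_\eta\ne\emptyset$, so $|\eta|\le|\xi|$ and $(\eta-\xi)\cdot\xi<0$. By Step 3, $T_\xi$ must then contain vectors of both kinds. Thus $|\xi|=1$, $\lambda=p$, and every such $\eta$ is a unit vector.

Three unit vectors cannot have all their mutual distances greater than $\sqrt3$, so there is exactly one such $\eta$. Step 3 now gives $(\eta-\xi)/p=-\xi$. Hence $|\eta|=p-1<1$, a contradiction.
\end{proof}

\end{document}
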